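\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Prop}{Prop}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\fib}{fib}

\title{The classification of plumbings of spheres along forests and of their contact boundaries}
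\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}

For a finite forest $F$ and $n\geq 3$, let $P_n(F)$ be the end connected sum of the plumbings of $T^*S^n$ along the components of $F$.
We prove that $F$ is determined by the symplectic manifold $P_n(F)$, and even by its contact boundary alone.
We also classify these manifolds up to diffeomorphism and up to almost symplectomorphism.
This identifies all exotic pairs among them, extending the examples of Choa, Karabas and Lee, and gives exotic families of exponential size for every $n\geq3$.

\tableofcontents

\section{Introduction}
\subsection{Introduction}
A smooth manifold can carry many different Weinstein structures.
Examples were constructed in \cite{McL,May,MS,AS1}, and infinite families are known to exist in every dimension $2n\geq6$ \cite[Chapter 17]{CE}.
Choa, Karabas and Lee \cite{CKL} discovered that the phenomenon already occurs among the most familiar Weinstein manifolds.
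Write $A_k$ for the $2n$-dimensional Milnor fiber of that type, and $\#_e$ for the end connected sum.
Their main theorem \cite[Theorem 5.2]{CKL} says that $A_{k+1}$ and $A_k\#_eT^*S^n$ are diffeomorphic but not Weinstein equivalent, provided that $n=3$ and $k$ is even, or that $n\geq5$ is odd and $4\mid k$.
They obtain further families from sums of Milnor fibers of type $A$, and from the types $D$ and $E$.
Their invariants are the number of blocks of the wrapped Fukaya category and the symplectic cohomology of $ADE$ Milnor fibers.

All of these manifolds are plumbings of $T^*S^n$ along forests.
This raises the question of which forests give the same smooth manifold and which give the same symplectic manifold.
A finer question is whether the difference can be seen on the contact boundary.
For links of type $A$, results of this kind were proved by Ustilovsky \cite{Ust} and Uebele \cite{Ueb} by computing contact homology and positive symplectic homology.

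We answer these questions for all forests and all $n\geq 3$.
Our invariant is the cluster category of the forest.
Bae, Jeong and Kim \cite{BJK} identified it with the quotient of the wrapped Fukaya category by the compact one.
By \cite{GGV}, it is also the Rabinowitz Fukaya category of the plumbing.
Both descriptions use the filling, and our main task is to recover the cluster category from the boundary.

\subsection{Results}
Let $P_n(F)$ be the $2n$-dimensional Weinstein manifold obtained by plumbing copies of $T^*S^n$ along each component of a finite forest $F$, and then taking the end connected sum.

\begin{theorem}[See Theorems \ref{thm symplectic} and \ref{thm contact}]\label{thm A}
Let $n\geq3$, and let $F,F'$ be finite forests. The following are equivalent.
\begin{enumerate}
\item $F$ and $F'$ are isomorphic graphs.
\item $P_n(F)$ and $P_n(F')$ are Weinstein deformation equivalent.
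\item $P_n(F)$ and $P_n(F')$ are symplectomorphic.
\item The contact boundaries $\partial P_n(F)$ and $\partial P_n(F')$ are contactomorphic.
\end{enumerate}
\end{theorem}

Condition (1) implies (2) by construction, and (2) implies (3) and (4) by Moser's and Gray's theorems \cite[Chapter 11]{CE}.
The implication (3)$\Rightarrow$(1) is a fairly short deduction from known computations of Fukaya categories.
The main new point is (4)$\Rightarrow$(1).

The topology remembers much less.
Let $|F|$ be the number of vertices of $F$, and let $m(F)$ be the largest number of pairwise disjoint edges.
Let $\varepsilon(F)\in\{-1,0,1\}$ be the sign of
\[g(F)=\sum_{I}(-1)^{c(I)},\]
where $I$ runs over all sets of vertices and $c(I)$ is the number of components of the subgraph induced on $I$.
The Cartan matrix of $F$ is twice the identity minus the adjacency matrix.
We call a diffeomorphism an \emph{almost symplectomorphism} if it preserves the homotopy class of compatible almost complex structures.

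\begin{theorem}[Proved in Section \ref{section diffeo}]\label{thm B}
Let $n\geq3$, and compare $P_n(F)$ with $P_n(F')$.
\begin{enumerate}
\item Let $n$ be odd. They are diffeomorphic if and only if $|F|=|F'|$, $m(F)=m(F')$ and, unless $n\in\{3,7\}$, $\varepsilon(F)=\varepsilon(F')$.
They are almost symplectomorphic if and only if $|F|=|F'|$, $m(F)=m(F')$ and, unless $n=3$, $\varepsilon(F)=\varepsilon(F')$.
\item Let $n$ be even. They are diffeomorphic if and only if they are almost symplectomorphic, and this holds if and only if the Cartan matrices of $F$ and $F'$ are congruent over $\Z$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm B} is an application of Wall's classification of handlebodies \cite{Wal}.
Together, the two theorems give the sharp form of the main theorem of \cite{CKL}.

\begin{corollary}\label{cor sharp}
Let $n\geq3$ and $k\geq1$. The manifolds $P_n(A_{k+1})$ and $P_n(A_k)\#_eT^*S^n$ are never symplectomorphic, and their boundaries are never contactomorphic.
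They are diffeomorphic exactly when $n$ is odd and $4\mid k$, or when $n\in\{3,7\}$ and $k$ is even.
They are almost symplectomorphic in all of these cases except when $n=7$ and $k\equiv2\pmod4$.
\end{corollary}

By an \emph{exotic family} we mean a set of Weinstein manifolds that are pairwise almost symplectomorphic, pairwise non-symplectomorphic, and have pairwise non-contactomorphic boundaries.
Let $t(r)$ be the number of trees with $r$ vertices, so that $t(r)^{1/r}\to2.955\ldots$ by \cite{Ott}.
For $k\geq6$, let $E_k$ be the tree with one branch vertex and three arms of lengths $1$, $2$ and $k-4$.

\begin{corollary}\label{cor families}
\mbox{}
\begin{enumerate}
\item For odd $n\geq3$ and $k\geq7$, the Milnor fibers of types $A_k$ and $D_k$ belong to exotic families of plumbings with at least $t(\lfloor k/4\rfloor)$ and $t(\lfloor (k-3)/4\rfloor)$ members, respectively.
\item For even $n\geq4$ and $k\geq1$, the manifolds $P_n(E_{10+k})$ and $P_n(E_{10})\#_eP_n(A_k)$ form an exotic family.
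The end connected sum of $r$ copies of $P_n(E_{10})$ belongs to an exotic family with at least $t(r)$ members.
\end{enumerate}
\end{corollary}

For comparison, the families listed in \cite{CKL} have size at most linear in the Milnor number, and they occur only for odd $n$.
We do not treat $n=2$ or graphs with cycles.

To prove (4)$\Rightarrow$(1), we place a stop along a page of an open book on the boundary and study the category $\cA$ of linking disks.
We show by neck stretching that $\cA$ is the same for both fillings.
This step adapts Lazarev's use of asymptotic dynamical convexity \cite{Laz}.
We then show that the singularity category of $\cA$ is the cluster category.
The idea that such a singularity category describes a neighborhood of infinity is due to Efimov \cite{Efi}; see also \cite{KY,Gao}.
The additional point needed here is that \emph{every} proper $\cA$-module comes from the filling.

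Section \ref{section prelim} collects the results we quote, and Section \ref{section forms} constructs suitable contact forms.
Sections \ref{section symplectic} and \ref{section contact} prove Theorem \ref{thm A}.
Section \ref{section diffeo} proves Theorem \ref{thm B}, and Section \ref{section families} proves the corollaries.

\section{Preliminaries}\label{section prelim}
\subsection{Plumbings along forests}
We fix $n\geq3$. Let $V$ be the vertex set of $F$.
The manifold $W=P_n(F)$ contains a Lagrangian sphere $S_v$ for each $v\in V$, called a \emph{core}.
It is built from a ball by attaching one $n$-handle for each $v$.
The cocore $L_v$ of this handle meets $S_v$ once and misses the other cores.
Thus $W$ is homotopy equivalent to a wedge of $n$-spheres, $c_1(W)=0$, and both $W$ and $\partial W$ are simply connected.

Reversing the sign of the Liouville form gives a plumbing along the same forest.
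We may therefore assume that contactomorphisms preserve coorientations.

\subsection{Wrapped Fukaya categories and cluster categories}
Fukaya categories are $\Z$-graded and defined over $\Ft$ as in \cite{GPS1,GPS2}.
Except in Section \ref{subsection neck}, we extend scalars to the algebraic closure $\K$ of $\Ft$.
We replace $A_\infty$-categories by quasi-equivalent dg categories when convenient, and all tensor products are derived.

For a dg category $\cX$, let $D(\cX)$ be its derived category.
Let $\Perf\cX$ be the subcategory of perfect modules.
Let $\Prop\cX$ be the subcategory of proper modules, that is, those whose value on each object has finite-dimensional total cohomology.
If $\cX$ is smooth, then $\Prop\cX\subset\Perf\cX$.
If $\cX$ is proper, the reverse inclusion holds, and we let $\Sg(\cX)$ be the idempotent completion of $\Prop\cX/\Perf\cX$.

Orient $F$ to obtain a quiver $Q$, and put $R=\K Q$.
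The Ginzburg dg algebra $\Gamma=\Gamma_F$ is the path algebra with the arrows $a$ of $Q$ in degree $0$, reversed arrows $a^*$ in degree $2-n$, and loops $t_v$ in degree $1-n$.
Its differential is given by $da=da^*=0$ and $\sum_v dt_v=\sum_a[a,a^*]$.
It is finite-dimensional in each degree, it vanishes in positive degrees, and $H^0\Gamma=R$.
By \cite[Theorem 6.3]{Kel},
\begin{equation}\label{eqn tensor}
\Gamma\simeq\bigoplus_{r\geq0}\theta^r,\qquad \theta=\RHom_{R^e}(R,R^e)[n-1],
\end{equation}
where $\theta^r$ is the $r$-th tensor power over $R$ and the right side is the tensor algebra.
Since $R$ is hereditary, $\theta^r$ has finite-dimensional cohomology lying in degrees $\leq-r$.

\begin{theorem}[{\cite[Corollary 6.11]{KL}}]\label{thm KL}
There is an equivalence $\Perf\cW(P_n(F))\simeq\Perf\Gamma_F$ which takes the cocores to the summands of $\Gamma_F$ given by the vertices.
\end{theorem}

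Here we use that the $1$-handles joining the components do not change the wrapped Fukaya category; see \cite{GPS2} and \cite[Section 3]{CKL}.
The core $S_v$ gives a one-dimensional module supported at $v$, which is a shift of a simple $R$-module.
Hence the cores generate $\Prop\Gamma$.

\begin{theorem}[{\cite{Ami}, \cite[Corollary 3.4]{Guo}}]\label{thm Guo}
The cluster category $\cC_F=\Perf\Gamma_F/\Prop\Gamma_F$ is triangle equivalent to the orbit category $D^b(\operatorname{mod}R)/\tau^{-1}[n-2]$, where $\tau$ is the Auslander--Reiten translation.
\end{theorem}

This orbit category is Krull--Schmidt, and in particular idempotent complete.
Its Auslander--Reiten quiver is the quotient of that of $D^b(\operatorname{mod}R)$ \cite[Section 1]{BMRRT}.

\subsection{Stops given by open books}
By \cite{GP}, the contact boundary of a Weinstein manifold is supported by an open book with Weinstein pages.

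\begin{theorem}[Ganatra--Pardon--Shende]\label{thm GPS}
Let $W$ be a Weinstein manifold, and let $\ff\subset\partial W$ be the skeleton of a Weinstein page of a supporting open book.
Let $\cA\subset\cW(W,\ff)$ be the full subcategory of linking disks, one for each critical handle of the page.
Then $\cW(W,\ff)$ is smooth and proper, and $\cW(W,\ff)/\cA\to\cW(W)$ is a Morita equivalence.
\end{theorem}

Smoothness is \cite[Corollary 1.19]{GPS2}, properness is \cite[Lemmas 2.18 and 3.44]{GPS1}, and the last statement is \cite[Theorem 1.20]{GPS2}.
The open book is not required to come from a Lefschetz fibration on $W$.

\section{Construction of contact forms on $\partial P_n(F)$}\label{section forms}
The degree of a non-degenerate closed Reeb orbit $\gamma$ is $|\gamma|=\mu_{CZ}(\gamma)+n-3$.
This section proves the following form of asymptotic dynamical convexity.

\begin{proposition}\label{prop ADC}
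For every contact form $\alpha_0$ on $\partial P_n(F)$ and every $a>0$, there is a non-degenerate contact form $\alpha<\alpha_0$ for the same contact structure such that every closed Reeb orbit of $\alpha$ of period at most $a$ has positive degree.
\end{proposition}

\subsection{The attaching link}
Order $V$ so that every vertex has at most one earlier neighbor.
Plumbing a new copy of $T^*S^n$ to $S_v$ amounts to attaching a handle along the boundary of a cotangent fiber of $S_v$.
This boundary is a Legendrian meridian of the attaching sphere $\Lambda_v$ of the handle of $S_v$.
Thus the attaching link consists of standard unknots, each of which is either unlinked from the earlier ones or is a small meridian of one of them.
This is the usual description by Hopf links; see \cite[Section 6.1.4]{EL}.

\begin{lemma}\label{lemma link}
The attaching link has a representative $\Lambda\subset(\R^{2n-1},dz-y\,dx)$, with non-degenerate Reeb chords and a Maslov potential, for which the following holds.
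Every chord has non-negative degree, and a chord of degree $0$ goes from some $\Lambda_v$ to some $\Lambda_w$ with $v<w$.
\end{lemma}

\begin{proof}
We add the components in order.
A chord is a critical point of a positive difference $h_1-h_0$ of two sheets of the front.
Its degree is $\mu_1-\mu_0+\operatorname{ind}(h_1-h_0)-1$, where the $\mu_i$ are the Maslov potentials of the sheets \cite{EES}.
Put $f(x)=(1-|x|^2)^{3/2}$ on the unit ball of $\R^{n-1}$.

Suppose that $w$ has no earlier neighbor.
Take the unknot with front $z=\pm f$, translated so that its Lagrangian projection misses those of the earlier components.
It has a single chord, of degree $n-1$.

Suppose that $w$ has the earlier neighbor $v$.
Choose a point of $\Lambda_v$ which is not an endpoint of a chord.
A small Darboux chart around its Lagrangian projection lifts to strict contact coordinates in which the link constructed so far is $\{y=z=0\}$.
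In these coordinates the meridian has the two sheets
\[h_\pm(x)=\tfrac12+\epsilon x_1\pm f(x),\qquad 0<\epsilon\ll1.\]
We shrink it into the chart by $(x,y,z)\mapsto(\delta x,\delta y,\delta^2z)$.
Give $h_-$ the potential of the sheet $z=0$, so that $h_+$ has potential larger by one.

The new pure chord has degree $n-1$.
The mixed chords are the critical points of $h_\pm$.
They lie at $x=\pm(\rho,0,\ldots,0)$, where $3\rho\sqrt{1-\rho^2}=\epsilon$.
This equation has one root near $0$ and one near $1$, and we obtain the following list.
\[
\begin{array}{c|c|c|c|c}
\text{sheet}&\rho&\text{index of }h_\pm&\text{direction}&\text{degree}\\\hline
h_+&\approx0&n-1&\Lambda_v\to\Lambda_w&n-1\\
h_+&\approx1&n-2&\Lambda_v\to\Lambda_w&n-2\\
h_-&\approx1&1&\Lambda_v\to\Lambda_w&0\\
h_-&\approx0&0&\Lambda_w\to\Lambda_v&n-2
\end{array}
\]
There are no other new chords. Since $n\geq3$, the lemma follows.
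\end{proof}

\subsection{Closed Reeb orbits}
We use the following description of Reeb dynamics after surgery; see \cite[Section 6.1]{BEE}, \cite{Ekh}, and \cite[Section 4]{Laz} for the grading.
Attach Weinstein handles along a generic link of Legendrian spheres in a contact manifold of dimension $2n-1$ with a non-degenerate contact form.
Given $a>0$, if the handles are thin enough, then all closed orbits of period at most $a$ on the new boundary are non-degenerate.
Each of them is either an old orbit, or corresponds to a cyclically composable word $c_1\cdots c_p$ of chords and has degree
\begin{equation}\label{eqn word}
|c_1|+\cdots+|c_p|+n-3.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop ADC}]
Take as the $0$-handle an ellipsoid in $\mathbb{C}^n$ whose Reeb flow is $z_j\mapsto e^{i\omega_jt}z_j$, with rationally independent $\omega_j>0$.
Its closed orbits are non-degenerate and have $\mu_{CZ}\geq n+1$.
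Choose a strict Darboux box around a non-periodic point, and place in it the link $\Lambda$ of Lemma \ref{lemma link}, scaled by $(\delta x,\delta y,\delta^2z)$.

The chords which stay in the box are those of Lemma \ref{lemma link}.
Since the center of the box is not periodic, the minimal length of the other chords tends to infinity as $\delta\to0$.
The linearized flow on $\mathbb{C}^n$ is unitary, so a chord of length $\ell$ has degree
\[\frac{\ell}{\pi}\sum_j\omega_j+O(1).\]
The error is bounded in terms of $n$ and the phase functions of the Lagrangian cone over the link.
This bound is independent of $\delta$, because the scaling does not change the Gauss map of the Lagrangian projection.
Hence, for a fixed small $\delta$, every chord which leaves the box has positive degree.
We perturb the link slightly to make it generic, which preserves these estimates.

Chords of degree $0$ strictly increase the order on $V$, so they cannot form a cyclically composable word.
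Therefore \eqref{eqn word} is at least $n-2\geq1$ for every such word.

Thinner handles give nested domains whose boundaries are transverse to one Liouville field.
Their contact forms are thus all bounded by $C\alpha_0$ for a single constant $C$.
Choose the handles thin enough for the period bound $2Ca+1$, divide the resulting form by $2C$, and perturb it to be non-degenerate.
\end{proof}

\section{Different symplectic structures on plumbings}\label{section symplectic}
\subsection{Recovering the forest from its cluster category}

\begin{lemma}\label{lemma AR}
If $\cC_F$ and $\cC_{F'}$ are triangle equivalent over $\K$, then $F\cong F'$.
\end{lemma}

\begin{proof}
An equivalence induces an isomorphism of Auslander--Reiten quivers, regarded as translation quivers.
We consider their components, where connectedness is taken with respect to both the arrows and $\tau$.
By Riedtmann's structure theorem \cite{Rie}, a connected stable translation quiver without loops or multiple arrows has the form $\Z T/G$, with $T$ a tree and $G$ an admissible group of automorphisms.
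The unoriented tree $T$ is uniquely determined and is called the tree class.

The category $\cC_F$ is the product of the categories $\cC_T$ over the components $T$ of $F$.
The Auslander--Reiten quiver of $D^b(\operatorname{mod}\K T)$ is described in \cite[Chapter I.5]{Hap}.

If $T$ is Dynkin, this quiver is $\Z T$.
The group generated by $\tau^{-1}[n-2]$ is admissible.
Indeed, a vertex together with its immediate successors, or with its immediate predecessors, lies in a slice.
A slice consists of the projectives of a hereditary algebra, and positive powers of $\tau^{-1}[n-2]$ move these into negative degrees.
So $\cC_T$ has one component, of tree class $T$.

If $T$ is not Dynkin, there is one component $\Z T$ containing $(\K T)[i]$ for each $i\in\Z$.
All other components are tubes or copies of $\Z A_\infty$, and so have tree class $A_\infty$.
The functor $\tau^{-1}[n-2]$ permutes the components freely.
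So $\cC_T$ has exactly $n-2$ components of finite tree class, and each has tree class $T$.

The multiplicity of every tree in $F$ can therefore be read from $\cC_F$.
\end{proof}

\subsection{Distinguishing the plumbings}
We work with closed Lagrangians, so that no condition at infinity is imposed on the symplectomorphism.
For the invariance of the wrapped category itself, see \cite{HS}.

\begin{theorem}\label{thm symplectic}
If $P_n(F)$ and $P_n(F')$ are symplectomorphic, then $F\cong F'$.
\end{theorem}

\begin{proof}
The symplectomorphism is exact, since $H^1=0$.
Consider the finite set of Lagrangian spheres consisting of the cores of both plumbings.
Its Fukaya category can be computed in any Liouville subdomain containing the spheres, by the integrated maximum principle \cite[Lemma 7.2]{AS2}.
Hence it is the same in both manifolds.
Closed Lagrangians give proper modules, and each set of cores generates all proper modules.
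We obtain an equivalence of dg categories $\Prop\Gamma_F\simeq\Prop\Gamma_{F'}$.

We recover $\Perf\Gamma$ from $\Prop\Gamma$ by Koszul duality; compare \cite{EL,BJK}.
The algebra $\Gamma$ is the cobar construction of a finite-dimensional coalgebra over $\K^V$.
So the derived endomorphism algebra of the sum of the simple modules is the dual algebra $Z$.
It lies in degrees $0,1,n-1,n$, and $Z^0=\K^V$.
A minimal proper $A_\infty$-module over $Z$ is filtered by degree with semisimple subquotients.
Hence $\K^V$ generates $\Prop Z$.
The derived endomorphism algebra of this generator is the completion of $\Gamma$ with respect to path length.
The completion equals $\Gamma$, since $\Gamma$ is finite-dimensional in each degree.

Thus $\Perf\Gamma$ is the category of proper modules over $\Prop\Gamma$, up to passing to opposite categories, which only reverses $Q$.
It follows that $\Gamma_F$ and $\Gamma_{F'}$ are Morita equivalent.
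Then $\cC_F\simeq\cC_{F'}$, and Lemma \ref{lemma AR} applies.
\end{proof}

\section{Different contact structures on the boundaries}\label{section contact}
In this section, $W=P_n(F)$ and $W'=P_n(F')$ have the same contact boundary $Y$.
We fix an open book on $Y$ with Weinstein pages, and we let $\ff$ be the skeleton of a page.
Let $\cA\subset\cW(W,\ff)$ and $\cA'\subset\cW(W',\ff)$ be the categories of linking disks.

\subsection{Comparing the linking disks in two fillings}\label{subsection neck}

\begin{proposition}\label{prop independence}
The $A_\infty$-categories $\cA$ and $\cA'$ are quasi-equivalent over $\Ft$.
\end{proposition}

\begin{proof}
{\em Step 1: Directed categories.}
Both $W$ and $W'$ contain the symplectization $SY=(\R\times Y,e^s\alpha_0)$ as the complement of the skeleton.
They induce the same grading on it, because $H^1(Y;\Z)=0$.
We place the linking disks $D_1,\ldots,D_l$ in $\{s>0\}$.

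Choose cofinal sequences of positive isotopies $D_i=D_i^0\leadsto D_i^1\leadsto\cdots$ inside $\{s>0\}$, avoiding $\ff$ at infinity.
Cofinality is a condition at infinity, so the same sequences serve for both fillings.
After subdividing and perturbing, we may assume that disks with distinct superscripts are transverse and have no triple intersections.
We may also assume that each step is so small that, in both fillings,
\begin{equation}\label{eqn small}
HF^*(D_i^{j+1},D_i^j)\cong H^*(D_i;\Ft)=\Ft .
\end{equation}
The continuation element is then the nonzero class in \eqref{eqn small}.

Let $\cO$ be the directed $A_\infty$-category with objects $D_i^j$, computed in $W$.
Its morphism complex from $D_i^j$ to $D_{i'}^{j'}$ is the Floer complex if $j>j'$, is $\Ft$ if the objects are equal, and is zero otherwise.
By the construction of wrapped Fukaya categories \cite[Section 3]{GPS1}, \cite[Section 2]{GPS2}, the category $\cA$ is the localization of $\cO$ at the continuation elements.
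Let $\cO_N\subset\cO$ be the full subcategory of objects with $j\leq N$.
Define $\cO'$ and $\cO'_N$ in the same way using $W'$.
Changing the almost complex structures changes these categories by quasi-isomorphisms which are the identity on objects.

\medskip\noindent{\em Step 2: For each $N$, we have $\cO_N=\cO'_N$ for suitable almost complex structures.}
Only finitely many tuples of corners occur in the operations of $\cO_N$.
By exactness, the area of a polygon is determined by its corners, through the same formula in $W$ and in $W'$.
Let $a$ be an upper bound for these areas, and take $\alpha<\alpha_0$ from Proposition \ref{prop ADC}.
Write $SY=(\R\times Y,e^\sigma\alpha)$, so that all the disks lie in $\{\sigma>0\}$.

Fix a cylindrical almost complex structure $J_\alpha$ adapted to $\alpha$.
Choose a consistent family $J$ of domain-dependent compatible almost complex structures on $SY$ which equal $J_\alpha$ on $\{\sigma\leq0\}$ and are of contact type near the positive end.
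For an integer $\rho>0$, let $J_\rho$ on $W$ equal $J$ on $\{\sigma\geq-\rho\}$.
On the remaining compact part, let it be a fixed extension of $J_\alpha$ over the filling, transported by the Liouville flow for time $-\rho$.
Define $J'_\rho$ on $W'$ similarly.
This stretches the neck along $\{\sigma=0\}$.

Consider $J$-holomorphic polygons in $SY$ with inputs $x_1,\ldots,x_d$, output $x_0$, and freely moving interior punctures which are negatively asymptotic to Reeb orbits $\gamma_1,\ldots,\gamma_p$.
Their moduli space, taken modulo translation if $d=1$, has expected dimension
\begin{equation}\label{eqn dimension}
|x_0|-\sum_{i=1}^d|x_i|+d-2-\sum_{j=1}^p|\gamma_j|.
\end{equation}
Near its corners, such a polygon lies in $\{\sigma>0\}$, where $J$ can be perturbed freely.
The usual transversality argument therefore applies; see \cite[Section 9k]{Sei}, and \cite{FHS} for $d=1$.
For generic $J$, all these moduli spaces are regular, and so are the moduli spaces of polygons for every $J_\rho$ and $J'_\rho$.

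We claim that for large $\rho$, every $J_\rho$-polygon counted in $\cO_N$ lies in $\{\sigma>-\rho\}$.
If not, there is a sequence of counterexamples with fixed corners and $\rho\to\infty$.
The maximum principle bounds $\sigma$ from above on these polygons.
By SFT compactness \cite{BEHWZ,CM}, a subsequence converges to a building whose top level lies in $SY$ and has at least one negative puncture.
By Stokes' theorem, the periods of the asymptotic orbits add up to at most $a$.
So these orbits have positive degree.

A component of the top level without corners has zero area, again by Stokes' theorem, and is therefore constant.
Hence the top level is a tree of punctured polygons joined at corners.
Adding \eqref{eqn dimension} over these polygons gives
\[0-\#\{\text{boundary nodes}\}-\sum_j|\gamma_j|<0,\]
since the original polygons had expected dimension $0$.
One of them thus has negative expected dimension, which contradicts regularity.
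This proves the claim.

The same claim holds for $J'_\rho$.
Since $J_\rho=J'_\rho$ on $\{\sigma\geq-\rho\}$, the operations of $\cO_N$ and $\cO'_N$ count the same polygons.

\medskip\noindent{\em Step 3: Passing to the limit.}
Fix directed minimal models of $\cO$ and $\cO'$.
Let $I_N$ be the set of strictly unital $A_\infty$-isomorphisms between their restrictions to $j\leq N$ which are the identity on objects.
By Step 2, $I_N$ is not empty.
It is also finite, because the morphism spaces are finite sets and directedness bounds the number of inputs of a functor.
The inverse limit of the $I_N$ under restriction is therefore not empty.
An element of it is a quasi-isomorphism $\cO\simeq\cO'$ which is the identity on objects.
It preserves the continuation elements by \eqref{eqn small}, so it induces $\cA\simeq\cA'$.
\end{proof}

\subsection{The singularity category of the linking disks}
The following statement is purely algebraic.

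\begin{proposition}\label{prop Sg}
Let $\cX$ be a smooth and proper dg category over $\K$, and let $\cA\subset\cX$ be a full subcategory such that $\cX/\cA$ is Morita equivalent to $\Gamma=\Gamma_F$.
Suppose that the left and right orthogonals of $\cA$ in $\Perf\cX$ coincide.
Then $\Sg(\cA)\simeq\cC_F$.
\end{proposition}

We first set up notation.
Put $\cT=\Perf\cX=\Prop\cX$.
There is an autoequivalence $\nu$ of $\cT$ such that $\Hom(M,\nu N)\cong\Hom(N,M)^\vee$ for $N\in\cT$ and $M\in D(\cX)$.
The quotient gives a recollement
\[D(\Gamma)\xrightarrow{\,i_*\,}D(\cX)\xrightarrow{\,j^*\,}D(\cA),\]
with adjunctions $i^*\dashv i_*$ and $j_!\dashv j^*\dashv j_*$.
The functors $i_*,j_!,j_*$ are fully faithful, and there are triangles
\begin{equation}\label{eqn recollement}
j_!j^*M\to M\to i_*i^*M\to .
\end{equation}
By the localization theorem \cite{Nee}, $i^*$ embeds $\cT/j_!\Perf\cA$ fully faithfully in $\Perf\Gamma$.
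The image contains $P\oplus P[1]$ for every perfect $P$.
All of this also holds for modules with a commuting left action of $R$, because $R^{op}\otimes\cX$ is again smooth and proper.
The functors commute with $\theta\otimes_R-$ and with forgetting the action of $R$.

We call a module \emph{of finite type} if its value on each object has finite-dimensional cohomology in every degree.
We define \emph{bounded above} and \emph{bounded below} objectwise as well.
Since $(i_*P)(N)=\RHom_\Gamma(i^*N,P)$, a $\Gamma$-module $P$ has one of these three properties exactly when $i_*P$ does.
In particular, the right orthogonal of $\cA$ in $\cT$ is
\[\cF=i_*\Prop\Gamma.\]
Finally, $D(\Gamma)$ has the standard truncation functors, and perfect $\Gamma$-modules are bounded above and of finite type.

\begin{lemma}\label{lemma ff}
The functor $j^*:\cT/\cF\to\Prop\cA$ is fully faithful.
\end{lemma}

\begin{proof}
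Let $M,N\in\cT$ and $P=i^*M$.
Each truncation $\tau_{\geq-r}P$ is proper.
So $M_r=\fib(M\to i_*\tau_{\geq-r}P)$ lies in $\cT$, and $M_r\to M$ becomes invertible in $\cT/\cF$.
By \eqref{eqn recollement}, there is a triangle
\[j_!j^*M\to M_r\to i_*\tau_{<-r}P\to.\]
For a fixed integer $p$, we have
\[\Hom(i_*\tau_{<-r}P,N[p])\cong\Hom_\Gamma(i^*\nu^{-1}N[p],\tau_{<-r}P)^\vee.\]
This vanishes for large $r$, because $i^*\nu^{-1}N$ is perfect.
Hence $j^*$ induces a bijection
\[\Hom(M_r,N)\to\Hom(j_!j^*M,N)=\Hom(j^*M,j^*N)\]
for large $r$.
Surjectivity shows that our functor is full.
Injectivity shows that a morphism $M\to N$ killed by $j^*$ vanishes in $\cT/\cF$, so the functor is faithful.
\end{proof}

\begin{lemma}\label{lemma bounds}
For $B\in\Prop\cA$, the module $j_*B$ is of finite type and bounded below, and $j_!B$ is of finite type and bounded above.
\end{lemma}

\begin{proof}
The hypotheses of Proposition \ref{prop Sg} are preserved by passing to opposite categories, and the linear dual of $j_!B$ is $j_*(B^\vee)$.
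It therefore suffices to treat $j_*B$.

The $R$-$\Gamma$-bimodule $G=\Gamma\oplus\Gamma[1]$ is perfect, since $R$ is smooth.
Choose a perfect $R$-$\cX$-bimodule $X$ with $i^*X\cong G$, and put $U=j^*X$.
We write $\theta^rX$ for $\theta^r\otimes_RX$, and similarly for other bimodules.
We first construct, for some $r\geq1$, a triangle of $R$-$\cA$-bimodules
\begin{equation}\label{eqn periodic}
A\to U\to\theta^rU\to,\qquad A\text{ perfect}.
\end{equation}

By \eqref{eqn tensor}, there is a triangle $\theta^rG\to G\to K_r\to$ with $K_r$ proper.
Put $X_r=\fib(X\to i_*K_r)$.
This bimodule is proper, hence perfect, and it satisfies $j^*X_r\cong U$ and $i^*X_r\cong\theta^rG$.
We wish to lift the unit $X_r\to i_*\theta^rG$ through the map $\theta^rX\to i_*\theta^rG$.
By \eqref{eqn recollement}, the obstruction lies in $\Hom(X_r,j_!\theta^rU[1])$.

As an $\cX$-module, $i_*K_r$ lies in $\cF$.
By hypothesis it is left orthogonal to $\cA$, and by compactness it is then left orthogonal to the whole image of $j_!$.
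This orthogonality persists for bimodules.
The obstruction group is thus $\Hom(X,\theta^rj_!U[1])$.
Now $j_!U=\fib(X\to i_*G)$ is bounded above, $\theta^r$ lies in degrees $\leq-r$, and $X$ is perfect.
So the group vanishes for large $r$.

The resulting lift $X_r\to\theta^rX$ is inverted by $i^*$.
Its fiber is compact and lies in the image of $j_!$, so it equals $j_!A$ with $A$ perfect.
Applying $j^*$ gives \eqref{eqn periodic}.

Tensoring \eqref{eqn periodic} with powers of $\theta^r$ gives a sequence $U\to\theta^rU\to\theta^{2r}U\to\cdots$.
Its homotopy colimit is zero, because $U$ is proper and $\theta^{rs}$ lies in degrees $\leq-rs$.
Hence the complexes $H_s=\RHom_\cA(\theta^{rs}U,B)$ have homotopy limit zero.
The cone of $H_{s+1}\to H_s$ is
\[\RHom_R\big(\theta^{rs},\RHom_\cA(A,B)\big).\]
Since $A$ is perfect and $B$ is proper, this cone has finite-dimensional cohomology lying in degrees $\geq rs-c$, where $c$ does not depend on $s$.

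The map $H^p(H_{s+1})\to H^p(H_s)$ thus has finite-dimensional kernel and cokernel, and it is bijective when $p<rs-c$.
By the Milnor sequence, the stable value is zero.
It follows that $H^p(H_0)$ is finite-dimensional for every $p$, and is zero for $p<-c$.

Finally, $H_0=\RHom_\cX(X,j_*B)$, and $j_*B$ agrees with $B$ on the objects of $\cA$.
As $X$ and $\cA$ together split-generate $\cT$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop Sg}]
We show that the functor in Lemma \ref{lemma ff} is essentially surjective.
Let $B\in\Prop\cA$.
The cone of the natural map $j_!B\to j_*B$ is killed by $j^*$, so it has the form $i_*P$.
By Lemma \ref{lemma bounds}, $P$ is of finite type.
Put $M=\fib(j_*B\to i_*\tau_{>0}P)$.
Then $j^*M\cong B$, and there are two triangles
\[M\to j_*B\to i_*\tau_{>0}P\to,\qquad j_!B\to M\to i_*\tau_{\leq0}P\to.\]
The first shows that $M$ is of finite type and bounded below.
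The second shows that it is bounded above.
So $M$ is proper, which means that $M\in\cT$.

Thus $\cT/\cF\simeq\Prop\cA$, and this equivalence takes $j_!\Perf\cA$ to $\Perf\cA$.
Consequently
\[\Prop\cA/\Perf\cA\simeq\cT/\langle\cF,j_!\Perf\cA\rangle\simeq(\cT/j_!\Perf\cA)/\cF.\]
Here $\cT/j_!\Perf\cA$ is a dense full subcategory of $\Perf\Gamma$, and $\cF$ is identified with $\Prop\Gamma$.
The right side is therefore a dense full subcategory of $\cC_F$.
Since $\cC_F$ is idempotent complete, we conclude that $\Sg(\cA)\simeq\cC_F$.
\end{proof}

\subsection{Distinguishing the boundaries}

\begin{theorem}\label{thm contact}
If $\partial P_n(F)$ and $\partial P_n(F')$ are contactomorphic, then $F\cong F'$.
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition \ref{prop Sg} for $\cX=\cW(W,\ff)$.
By Theorems \ref{thm KL} and \ref{thm GPS}, only the condition on the orthogonals remains.
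The cores $S_v$ are closed and are disjoint from all wrappings of the linking disks.
So they are both left and right orthogonal to $\cA$, and in particular $S_v\cong i_*i^*S_v$.
Since the cores generate $\Prop\Gamma_F$, they generate the right orthogonal $i_*\Prop\Gamma_F$.
The same argument for the opposite categories shows that they generate the left orthogonal.

The same reasoning applies to $W'$.
By Propositions \ref{prop independence} and \ref{prop Sg},
\[\cC_F\simeq\Sg(\cA)\simeq\Sg(\cA')\simeq\cC_{F'}.\]
Lemma \ref{lemma AR} gives $F\cong F'$.
\end{proof}

This completes the proof of Theorem \ref{thm A}.

\section{Diffeomorphisms between plumbings}\label{section diffeo}
Let $W=P_n(F)$, let $H=H_n(W;\Z)$ with basis $e_v=[S_v]$, and let $b$ be the intersection form.
We have $b(e_v,e_w)=\pm1$ for adjacent vertices and $b(e_v,e_w)=0$ for distinct non-adjacent vertices.
Since $F$ is a forest, the signs can be chosen freely by reorienting the cores.
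Thus $b$ is alternating for odd $n$, and is $(-1)^{n/2}$ times the Cartan matrix for even $n$.

Let $\beta(x)\in\pi_{n-1}SO(n)$ be the class of the normal bundle of an embedded sphere representing $x\in H$.
We use Wall's theorem \cite{Wal}: for $n\geq3$, every isomorphism between the triples $(H,b,\beta)$ of two handlebodies, each consisting of a $2n$-ball and $n$-handles, is induced by an orientation-preserving diffeomorphism.

Along each core we have $TW=TS_v\otimes\mathbb{C}$.
The standard stable framings of the cores therefore give a stable complex trivialization of $TW$.
Let $\varphi$ be the underlying real stable framing.
For $n\geq4$, each $x\in H$ is represented by an embedded sphere, unique up to isotopy.
The framing $\varphi$ stably trivializes its normal bundle, which defines a class $q(x)\in\pi_n(SO/SO(n))$.
In the exact sequence
\begin{equation}\label{eqn sequence}
\pi_nSO(n)\to\pi_nSO\to\pi_n(SO/SO(n))\to\pi_{n-1}SO(n),
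\end{equation}
the class $q(x)$ maps to $\beta(x)$.
A change of framing alters $q(x)$ through the middle map.
The class $q(e_v)$ is that of $TS^n$ with its standard stable trivialization, and it generates the third group.

We recall the following standard facts \cite{Wal,Lev}.
For even $n$, the third group is $\Z$, and $q(x)$ is determined by the Euler number $b(x,x)$.
For odd $n$, the third group is $\Z/2$, and $q$ is a quadratic refinement of $b$ modulo $2$.
Hence
\begin{equation}\label{eqn q}
q\Big(\sum_vx_ve_v\Big)=\sum_vx_v+\sum_{\text{edges }vw}x_vx_w\pmod2 .
\end{equation}
For odd $n\neq3,7$ the last map in \eqref{eqn sequence} is injective, while $\beta=0$ for $n=3,7$.
For $n=3$ we take \eqref{eqn q} as the definition of $q$.

\begin{lemma}\label{lemma formal}
Suppose that there is an isometry $(H,b)\cong(H',b')$ between the forms of $W=P_n(F)$ and $W'=P_n(F')$.
If $n\geq5$ is odd, assume also that it preserves $q$.
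Then $W$ and $W'$ are almost symplectomorphic.
\end{lemma}

\begin{proof}
The isometry preserves $\beta$, so it is induced by an orientation-preserving diffeomorphism $\psi$.
If $n=3$, then $\pi_3(SO(6)/U(3))=\pi_3(\mathbb{CP}^3)=0$.
So almost complex structures on $W$ with the given orientation are unique up to homotopy, and we are done.

Let $n\geq4$. The isometry preserves $q$.
By \eqref{eqn sequence}, the difference between $\psi^*\varphi'$ and $\varphi$ on $S_v$ comes from $\pi_nSO(n)$.
Let $u:D^n\to SO(n)$ be a map which is constant equal to the identity near $\partial D^n$.
The twist $(x,y)\mapsto(x,u(x)y)$ of the handle $D^n\times D^n$ of $S_v$ extends by the identity to the rest of the handlebody.
It fixes the cores, and it changes the framing only on $S_v$, by the image of $[u]$.
Composing $\psi$ with such twists, we arrange that $\psi^*\varphi'\simeq\varphi$.

Then $\psi$ preserves the stable complex structure.
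The map $SO(2n)/U(n)\to SO/U$ is $(2n-1)$-connected, and $W$ has the homotopy type of an $n$-complex.
So $\psi$ also preserves the homotopy class of the almost complex structure.
\end{proof}

\begin{lemma}\label{lemma forms}
Let $n$ be odd. The pair $(H,b)$ is classified by $|F|$ and $m(F)$.
The triple $(H,b,q)$ is classified by $|F|$, $m(F)$ and $\varepsilon(F)$.
\end{lemma}

\begin{proof}
Let $v$ be a leaf with neighbor $w$.
The classes $e_v,e_w$ span a unimodular plane.
Adding $\pm e_v$ to the classes of the other neighbors of $w$ identifies its orthogonal complement with the form of $F\setminus\{v,w\}$.
Also $m(F\setminus\{v,w\})=m(F)-1$.
By induction, $b$ is the sum of $m=m(F)$ standard symplectic planes and a zero form of rank $|F|-2m$.

If $x$ is the indicator vector of a set $I$ of vertices, then \eqref{eqn q} gives $q(x)\equiv c(I)$, because $I$ spans a forest.
So $g(F)$ is the Gauss sum of $q$ on $H/2H$.
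It is zero if $q$ is nonzero on the radical, and otherwise its sign is $(-1)^{\operatorname{Arf}(q)}$.
Over $\Ft$, the quadratic refinements of a given alternating form are classified by these three cases.
Finally, every automorphism of $b$ modulo $2$ lifts to $\Z$, since $Sp(2m,\Z)$, $GL(|F|-2m,\Z)$ and $\Hom(\Z^{2m},\Z^{|F|-2m})$ surject onto their reductions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
The stated conditions are sufficient by Lemmas \ref{lemma formal} and \ref{lemma forms}.
For diffeomorphisms when $n=7$, we use Wall's theorem directly, since $\beta=0$.

Conversely, let $n$ be odd.
A diffeomorphism preserves the ranks of $H$ and $b$, hence $|F|$ and $m(F)$.
If $n\neq3,7$, then $q(x)=0$ exactly when the normal bundle is trivial, so $\varepsilon(F)$ is preserved as well.
If $n=7$ and $\psi$ is an almost symplectomorphism, then $\psi^*\varphi'$ and $\varphi$ differ by elements in the image of $\pi_7U\to\pi_7SO$.
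This image is $2\pi_7SO$, so $q$ and $\varepsilon(F)$ are again preserved.

Let $n$ be even.
A diffeomorphism identifies the Cartan forms up to sign.
The squares of the eigenvalues of the adjacency matrix add up to twice the number of edges, which is less than $2|F|$.
So fewer than $|F|/2$ of these eigenvalues are at least $2$.
Every Cartan form therefore has positive signature, and the sign must be $+$.
\end{proof}

\section{Exotic families}\label{section families}
For odd $n$, let $U=A_4$ and let $u$ be an end vertex.
For even $n$, let $U=E_{10}$ and let $u$ be the end of the longest arm.
The next lemma extends the splitting of paths in \cite[Section 6]{CKL}.

\begin{lemma}\label{lemma split}
Let $F$ be obtained from a forest $U\sqcup G$ by joining $u$ to a vertex $w$ of $G$.
Then $P_n(F)$ and $P_n(U\sqcup G)$ are almost symplectomorphic.
For odd $n$, we also have $g(F)=g(U)g(G)$.
\end{lemma}

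\begin{proof}
There is an integral combination $z$ of the vertices of $U\setminus\{u\}$ such that $b(e_u,z)=\pm1$ and $b(e_v,z)=0$ for all other $v\in U$.
For $A_4$ with $u=4$, take $z=e_1\pm e_3$, and note that $q(z)=0$.
For $E_{10}$, take the primitive null vector of the affine diagram $E_9=U\setminus\{u\}$.
Its coefficient at the neighbor of $u$ is $\pm1$.

In both cases $b(z,z)=0$, and $z$ is orthogonal to the classes of all vertices of $G$.
For the correct sign, $e_w\pm z$ is orthogonal to the classes of all vertices of $U$.
Replacing $e_w$ by $e_w\pm z$ changes neither the pairings among the vertices of $G$ nor, for odd $n$, the values of $q$ on them.
This identifies the forms of $F$ with those of $U\sqcup G$.
Now apply Lemma \ref{lemma formal} and the multiplicativity of Gauss sums.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor sharp}]
The first assertion follows from Theorem \ref{thm A}.
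For even $n$, the Cartan matrices have the different determinants $k+2$ and $2k+2$.

Let $n$ be odd.
Since $m(A_k)=\lfloor k/2\rfloor$, the matching numbers of $A_{k+1}$ and $A_k\sqcup A_1$ agree exactly when $k$ is even.
The values of $g(A_k)$ for $k=1,2,3,4$ are $0,-2,-4,-4$, and Lemma \ref{lemma split} gives $g(A_{k+4})=-4g(A_k)$.
Thus $\varepsilon(A_k\sqcup A_1)=0$ for every $k$, while $\varepsilon(A_{k+1})=0$ exactly when $4\mid k$.
Theorem \ref{thm B} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor families}]
Let $T$ be a tree with $r$ vertices.
Take one copy of $U$ for each vertex of $T$, and join the distinguished vertices $u$ according to the edges of $T$.
Call the resulting tree $T[U]$.
The edges of $T$ are exactly those edges of $T[U]$ whose removal leaves components of sizes divisible by $|U|$.
Hence $T[U]$ determines $T$.

Let $G$ be any forest, possibly empty, and let $rU$ denote the disjoint union of $r$ copies of $U$.
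Applying Lemma \ref{lemma split} to the leaves of $T$ one at a time shows that $P_n(G\sqcup T[U])$ is almost symplectomorphic to $P_n(G\sqcup rU)$.
By Theorem \ref{thm A}, the latter belongs to an exotic family with at least $t(r)$ members.

For odd $n$, Lemma \ref{lemma split} lets us replace $A_{4r+j}$ by $A_j\sqcup rA_4$ for $j\geq0$, and $D_{4r+j}$ by $D_j\sqcup rA_4$ for $j\geq3$, without changing the almost symplectomorphism type.
Here $A_0$ is empty and $D_3=A_3$.
This proves (1).
For even $n$, the lemma lets us replace $E_{10+k}$ by $E_{10}\sqcup A_k$.
Together with Theorem \ref{thm A} and the case $G=\emptyset$ above, this proves (2).
\end{proof}

\end{document}
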